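\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wdth}{width}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\CMid}{CMid}
\DeclareMathOperator{\CMpd}{CMpd}
\DeclareMathOperator{\CMfd}{CMfd}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\LT}{\otimes^{\mathrm{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
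\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Cohen-Macaulay dimensions and evaluation]
{Cohen-Macaulay dimensions and the evaluation morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cohen-Macaulay homological dimension, Gorenstein homological
dimension, semi-dualizing module, K\"unneth formula}

\subjclass[2020]{13D05, 13H10}

\begin{abstract}
We give a short proof of the theorem of Holm and J\o rgensen which
recognizes Cohen-Macaulay local rings with dualizing modules by nine
finiteness conditions on Cohen-Macaulay dimensions.  The sufficiency of
all nine is read off from a single K\"unneth isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Regular local rings can be recognized by the classical homological
dimensions, and Gorenstein local rings by the Gorenstein dimensions.
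Holm and J\o rgensen \cite{HJ} found dimensions which do the same for
Cohen-Macaulay local rings $A$ with a dualizing module.  They are
obtained by measuring Gorenstein dimensions over the trivial extensions
$A \ltimes C$, where $C$ is semi-dualizing.

The hard part of their main result \cite[thm.\ 5.1]{HJ} is that one
complex $M$, with no assumption of finite generation, can force $C$ to
be dualizing.  The original proof approximates $M$ by another complex
and shows that the approximation splits, in the manner of \cite{Holm}.
It needs an analysis of Gorenstein injective modules over $A \ltimes C$,
the Auslander and Bass classes of $C$, an approximation theorem quoted
from elsewhere, and the Raynaud-Gruson theorem on the projective
dimension of flat modules.  The residue field takes a separate argument.

Sather-Wagstaff and Yassemi \cite[sec.\ 2]{SWY} have corresponding
results for modules, again by splitting approximations.  Another route
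is opened by Kimura's recent theorem \cite{Kimura} that a local ring is
Gorenstein if some complex has finite depth, Gorenstein flat dimension,
and Gorenstein injective dimension.  This can be applied to
$A \ltimes C$ after a change of rings, but its proof uses dualizing
complexes, transfer of Gorenstein dimensions to the completion, and the
description of these dimensions by Auslander and Bass classes from
\cite{CFH}.

The aim of this note is to prove the whole of \cite[thm.\ 5.1]{HJ}, which
appears below as theorem \ref{thm:main}, with none of these tools.  The
idea is as follows.  Let $R$ be any local ring, with residue field $k$
and injective hull $E = E_R(k)$.  Dimension shifting shows that a complex
of finite Gorenstein injective dimension, once tensored with a Koszul
complex, has $E$ as a derived tensor factor.  If the complex is defined
over a quotient ring $S$ of $R$, then so is the other factor.  Finite
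flat dimension and finite width over $S$ then force $\Tor^R(k,E)$ to be
bounded, so $R$ is Gorenstein.  Both cases of the theorem follow by
taking $R = A \ltimes C$, with $S = A$ or $S = k$.  This argument uses
nothing about Gorenstein dimensions beyond their definitions.

The ingredients have a history.  The factorization is a variant of the
fact that complexes of finite Gorenstein injective dimension lie in the
Bass class of a dualizing complex, see \cite{EJX} and \cite{CFH}.
Letting $E$ play the part of the dualizing complex is an idea found in
\cite{FJ}, and the Koszul complex is a standard device which also occurs
in \cite{Kimura}.  Counting over $k$ in such factorizations goes back to
Foxby \cite{FoxbyIso}.  The closest predecessor of our criterion,
proposition \ref{pro:criterion}, is the theorem of Foxby and Frankild
\cite{FF} on cyclic modules of finite Gorenstein injective dimension;
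see also \cite{Takahashi}.  The point of the present note is to count
over the quotient ring $S$, and to derive the factorization directly for
all three dimensions at once.

Section \ref{sec:dims} recalls the definitions.  Section
\ref{sec:evaluation} establishes the factorization, section
\ref{sec:criteria} gives two criteria for a ring to be Gorenstein, and
section \ref{sec:main} combines them to prove the theorem.

\begin{Setup}
All rings are commutative and noetherian, and $A$ is a local ring with
residue field $k$.  Differentials lower degrees.  The derived category
of a ring $R$ is $\D(R)$, and $\Db(R)$ consists of the complexes with
bounded homology.  An invariant is called finite if it is $< \infty$.
\end{Setup}

\section{Gorenstein and Cohen-Macaulay dimensions}
\label{sec:dims}

\begin{Definition}
\label{def:G}
A module over a ring $R$ is Gorenstein injective, projective, or flat if
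it is a cycle module of an exact complex $T$ where, respectively,
\begin{enumerate}
  \item each $T_i$ is injective and $\Hom_R(J,T)$ is exact for all
        injective $J$,
  \item each $T_i$ is projective and $\Hom_R(T,Q)$ is exact for all
        projective $Q$,
  \item each $T_i$ is flat and $J \otimes_R T$ is exact for all
        injective $J$.
\end{enumerate}
For $M$ in $\Db(R)$, the dimension $\Gid_R M$, $\Gpd_R M$, or $\Gfd_R M$
is finite precisely when $M$ is isomorphic in $\D(R)$ to a bounded
complex of modules of the corresponding kind; see \cite{Cbook}.  The
actual values will play no role.
\end{Definition}

One half of $T$ is a resolution of the cycle module $N$, so in the three
cases we have, respectively,
\begin{equation}
\label{equ:vanishing}
  \Ext_R^{>0}(J,N) = 0, \quad
  \Ext_R^{>0}(N,Q) = 0, \quad
  \Tor^R_{>0}(J,N) = 0.
\end{equation}

A finitely generated $A$-module $C$ is semi-dualizing if homothety gives
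$A \cong \Hom_A(C,C)$ and $\Ext_A^{>0}(C,C) = 0$.  It is dualizing if, in
addition, $\id_A C < \infty$.  The trivial extension $A \ltimes C$ is the
$A$-algebra $A \oplus C$ in which $C$ is an ideal of square zero.  It is
local with residue field $k$, and it acts on $A$-modules through its
quotient ring $A$.

\begin{Definition}[Holm and J\o rgensen]
For $M$ in $\Db(A)$, put
\[
  \CMid_A M = \inf_C \, \Gid_{A \ltimes C} M,
\]
with $C$ running through the semi-dualizing $A$-modules.  Replacing
$\Gid$ by $\Gpd$ and $\Gfd$ gives $\CMpd_A M$ and $\CMfd_A M$.
\end{Definition}

Recall also that $\wdth_A M < \infty$ means $\HH(k \LT_A M) \neq 0$, while
$\depth_A M < \infty$ means $\HH(\RHom_A(k,M)) \neq 0$.

\section{Lemmas on the evaluation morphism}
\label{sec:evaluation}

\begin{Setup}
\label{set:R}
Let $(R,\fm,k)$ be a local ring, let $E$ be the injective hull of $k$,
and write $(-)^\vee = \Hom_R(-,E)$.  Fix a free resolution $P \to E$ and
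the Koszul complex $K$ on a finite set of generators of $\fm$.  In this
section, $\Hom$, $\otimes$, and their derived functors are over $R$.
\end{Setup}

We use the following parts of Matlis theory \cite[\S 18]{Matsumura}.  Each
injective module is a direct sum of modules $E_R(R/\fp)$ with $\fp$
prime, and elements outside $\fp$ act invertibly on $E_R(R/\fp)$.  The
module $E$ is the union of the finite length modules
$E_n = (0 :_E \fm^n)$, and $E_n^\vee \cong R/\fm^n$ is generated by the
inclusion.  The functor $(-)^\vee$ is exact and faithful, and
$E^\vee \cong \widehat{R}$.

For a complex $X$ of $R$-modules, consider the evaluation morphism
\[
  \varepsilon_X : \Hom(P,X) \otimes P \longrightarrow X,
  \qquad f \otimes p \longmapsto f(p),
\]
and set
\[
  \Phi(X) = K \otimes \Cone(\varepsilon_X).
\]
Thus $\Phi(X)$ is exact if and only if $K \otimes \varepsilon_X$ is a
quasi-isomorphism.  As $P$ and $K$ are complexes of free modules in
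non-negative degrees, $\Phi$ preserves quasi-isomorphisms and short exact
sequences of complexes.

\begin{Lemma}
\label{lem:injective}
If $I$ is an injective $R$-module, then $\Phi(I)$ is exact.
\end{Lemma}

\begin{proof}
Put $F = \Hom(E,I)$.  For finitely generated $N$, the map
\[
  F \otimes N \longrightarrow \Hom(N^\vee,I),
  \qquad f \otimes x \longmapsto \bigl(g \mapsto f(g(x))\bigr),
\]
is bijective, since this is so for $N = R$ and both sides are right exact
in $N$.  The right hand side is even exact in $N$, so $F$ is flat.  Hence
both maps in
\[
  \Hom(P,I) \otimes P \longleftarrow F \otimes P
  \longrightarrow F \otimes E
\]
are quasi-isomorphisms, and they identify $\varepsilon_I$ in $\D(R)$ with
the evaluation map $F \otimes E \to I$.

Taking $N = E_n$ shows that evaluation maps $F \otimes E_n$ bijectively
onto $(0 :_I \fm^n)$.  In the direct limit, it maps $F \otimes E$
bijectively onto the $\fm$-torsion submodule $\Gamma_\fm I$.  So
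$\Phi(I) \cong K \otimes (I/\Gamma_\fm I)$ in $\D(R)$.  This is a direct
sum of complexes $K \otimes E_R(R/\fp)$ with $\fp \neq \fm$.  These are
exact, because an element of $\fm \setminus \fp$ acts on their homology
both invertibly and as zero.
\end{proof}

Let $\cG$ be the class made up of the Gorenstein injective $R$-modules
and the modules $N^\vee$ where $N$ is Gorenstein projective or Gorenstein
flat.

\begin{Lemma}
\label{lem:evaluation}
If $X$ is isomorphic in $\D(R)$ to a bounded complex of modules from
$\cG$, then $\Phi(X)$ is exact.
\end{Lemma}

\begin{proof}
By induction on the length of the bounded complex, we may suppose that
$X$ is a single module $G$ from $\cG$.

Let us first see that $K \otimes \RHom(E,G)$ has no homology in negative
degrees.  If $G$ is Gorenstein injective, or if $G = N^\vee$ with $N$
Gorenstein flat, this holds because $\Ext^{>0}(E,G) = 0$ by
\eqref{equ:vanishing}; in the latter case, use
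$\Ext^i(E,N^\vee) \cong \Tor_i(E,N)^\vee$.  If $G = N^\vee$ with $N$
Gorenstein projective, then it follows from
\begin{align*}
  K \otimes \RHom(E,N^\vee)
  & \stackrel{\rm (a)}{\cong} \RHom(N,K \otimes \widehat{R}) \\
  & \stackrel{\rm (b)}{\cong} \RHom(N,K) \\
  & \stackrel{\rm (c)}{\cong} K \otimes \Hom(N,R).
\end{align*}
Here $K$ moves in and out of $\RHom$ since it is a bounded complex of
finitely generated free modules.  Moreover, (a) is by adjunction and
$E^\vee \cong \widehat{R}$, (b) holds because $\widehat{R}$ is flat and
$\HH(K)$ has finite length, and (c) is by \eqref{equ:vanishing}.

Consequently, neither the source $K \otimes \Hom(P,G) \otimes P$ nor the
target $K \otimes G$ of $K \otimes \varepsilon_G$ has homology in
negative degrees, whence
\begin{equation}
\label{equ:negative}
  \HH_i \Phi(G) = 0 \quad \text{for all $i < 0$ and all $G$ in $\cG$.}
\end{equation}

Next, each $G$ in $\cG$ sits in an exact sequence
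\[
  0 \rightarrow G' \longrightarrow I \longrightarrow G \rightarrow 0
\]
with $I$ injective and $G'$ in $\cG$.  It is cut from the complex $T$ of
definition \ref{def:G} or from $T^\vee$, as duals of flat modules are
injective.  Lemma \ref{lem:injective} gives
$\HH_i \Phi(G) \cong \HH_{i-1} \Phi(G')$.  So induction on $i$ extends
\eqref{equ:negative} to all integers $i$.
\end{proof}

\section{Criteria for the Gorenstein property}
\label{sec:criteria}

Both results in this section use that a finitely generated module $N$
over a local ring has finite injective dimension if and only if
$\Ext^i(k,N) = 0$ for $i \gg 0$, see \cite[prop.\ 3.1.14]{BH}.

\begin{Proposition}
\label{pro:criterion}
Let $(R,\fm,k)$ be a local ring, let $S = R/\fa$ with $\fa \subseteq \fm$,
and let $M$ be in $\Db(S)$.  Each of the following conditions implies
that $R$ is Gorenstein.
\begin{enumerate}
  \item $\Gid_R M$ is finite, and the homology of $k \LT_S M$ is bounded
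        and non-zero.

\smallskip

  \item $\Gpd_R M$ or $\Gfd_R M$ is finite, and the homology of
        $\RHom_S(k,M)$ is bounded and non-zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use the notation of setup \ref{set:R}.  After truncation, $M$ is a
bounded complex of $S$-modules, and then so is $M^\vee$.  If $L$ resolves
$k$ by finitely generated free $S$-modules, then
$L \otimes_S M^\vee \cong \Hom_S(L,M)^\vee$, that is,
\begin{equation}
\label{equ:dual}
  k \LT_S M^\vee \cong \RHom_S(k,M)^\vee .
\end{equation}
Put $X = M$ in case (1) and $X = M^\vee$ in case (2).  Either way,
$\HH(k \LT_S X)$ is bounded and non-zero, and lemma \ref{lem:evaluation}
applies to $X$.  With $Y = K \otimes_R \Hom_R(P,X)$, the lemma provides a
quasi-isomorphism
\[
  Y \otimes_R P \longrightarrow K \otimes_R X .
\]

Since $\fa$ annihilates $X$, it annihilates $Y$.  So this is a
quasi-isomorphism of complexes of $S$-modules, which can be written
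\[
  Y \otimes_S (S \otimes_R P) \longrightarrow (S \otimes_R K) \otimes_S X.
\]
The complexes in parentheses consist of free $S$-modules in non-negative
degrees, so both tensor products over $S$ are derived ones.  Applying
$k \LT_S -$ and the K\"unneth formula over $k$ yields an isomorphism of
graded vector spaces,
\[
  \HH(k \LT_S Y) \otimes_k \Tor^R(k,E)
  \; \cong \;
  (k \otimes_R K) \otimes_k \HH(k \LT_S X),
\]
where we have used that $k \otimes_R K$ has zero differential.

The right hand side is non-zero, so $\HH_j(k \LT_S Y) \neq 0$ for some
$j$.  It is also bounded, so looking in degree $i+j$ shows
$\Tor^R_i(k,E) = 0$ for $i \gg 0$.  Finally, \eqref{equ:dual} with $R$ in
place of both $S$ and $M$ says
$\Tor^R_i(k,E) \cong \Ext_R^i(k,R)^\vee$.  Hence $\id_R R < \infty$.
\end{proof}

The next lemma is due to Foxby \cite{FoxbyGor} and Reiten \cite{Reiten}.
We include a proof of the case needed here.

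\begin{Lemma}
\label{lem:extension}
Let $C$ be a semi-dualizing $A$-module.  The ring $R = A \ltimes C$ is
Gorenstein if and only if $C$ is dualizing, and in that case $A$ is
Cohen-Macaulay.
\end{Lemma}

\begin{proof}
Let $\pi : R \to C$ be the projection.  The $R$-linear map
$R \to \Hom_A(R,C)$ with $1 \mapsto \pi$ is the direct sum of the
isomorphisms $A \to \Hom_A(C,C)$ and $C \to \Hom_A(A,C)$.  Moreover,
$\Ext_A^{>0}(R,C) = 0$.  So if $J$ is an injective resolution of $C$ over
$A$, then $\Hom_A(R,J)$ is an injective resolution of $R$ over $R$.
Adjunction now gives $\Ext_R^i(k,R) \cong \Ext_A^i(k,C)$ for all $i$,
which proves the equivalence.

A system of parameters of $A$ is also one of $R$.  If $R$ is Gorenstein,
hence Cohen-Macaulay, then this sequence is regular on $R$, and therefore
on its direct summand $A$.
\end{proof}

\section{Finiteness of the Cohen-Macaulay dimensions}
\label{sec:main}

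The conditions below are numbered as in \cite[thm.\ 5.1]{HJ}.

\begin{Theorem}[Holm and J\o rgensen]
\label{thm:main}
For a local ring $A$ with residue field $k$, these ten statements are
equivalent.
\begin{enumerate}
  \item $A$ is Cohen-Macaulay and admits a dualizing module.

\smallskip

  \item $\CMid_A M$ is finite for every $M$ in $\Db(A)$.
  \item $\CMid_A M$, $\fd_A M$, and $\wdth_A M$ are all finite for some
        $M$ in $\Db(A)$.
  \item $\CMid_A k$ is finite.

\smallskip

  \item $\CMpd_A M$ is finite for every $M$ in $\Db(A)$.
  \item $\CMpd_A M$, $\id_A M$, and $\depth_A M$ are all finite for some
        $M$ in $\Db(A)$.
  \item $\CMpd_A k$ is finite.

\smallskip

  \item $\CMfd_A M$ is finite for every $M$ in $\Db(A)$.
  \item $\CMfd_A M$, $\id_A M$, and $\depth_A M$ are all finite for some
        $M$ in $\Db(A)$.
  \item $\CMfd_A k$ is finite.
\end{enumerate}
\end{Theorem}

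\begin{proof}
(1) $\Rightarrow$ (2), (5), (8).  This direction goes as in \cite{HJ}.
If $C$ is dualizing, then lemma \ref{lem:extension} makes $A \ltimes C$
Gorenstein.  Over a Gorenstein local ring, every complex with bounded
homology has finite $\Gpd$, $\Gfd$, and $\Gid$, by
\cite[thms.\ (4.4.8), (5.2.10), and (6.2.7)]{Cbook}.

\medskip
\noindent
(2) $\Rightarrow$ (3), (4).  Take $M = A$ and $M = k$.

\medskip
\noindent
(5) $\Rightarrow$ (6), (7) and (8) $\Rightarrow$ (9), (10).  Take
$M = E_A(k)$ and $M = k$.

\medskip
\noindent
Each of (3), (4), (6), (7), (9), (10) $\Rightarrow$ (1).  In cases (3),
(6), and (9), let $M$ be the given complex and put $S = A$.  In cases
(4), (7), and (10), put $M = S = k$.  Choose a semi-dualizing module $C$
for which the relevant Gorenstein dimension of $M$ over $R = A \ltimes C$
is finite.  The ring $S$ is a quotient of $R$.

In cases (3) and (4), both $\fd_S M$ and $\wdth_S M$ are finite, so the
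homology of $k \LT_S M$ is bounded and non-zero.  In the other four
cases, both $\id_S M$ and $\depth_S M$ are finite, so the same is true of
$\RHom_S(k,M)$.  Thus $R$ is Gorenstein by proposition
\ref{pro:criterion}, and lemma \ref{lem:extension} gives (1).
\end{proof}

\begin{Remark}
Proposition \ref{pro:criterion} puts no homological condition on the
surjection $R \to S$.  This is why the Gorenstein injective, projective,
and flat modules over $A \ltimes C$ never had to be described in terms of
$A$.  It also means that one may take $M = S$ in part (1) for any $S$.
Doing so recovers the theorem of \cite{FF}: a local ring is Gorenstein if
it has a non-zero cyclic module of finite Gorenstein injective dimension.
\end{Remark}

\end{document}
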